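# Optimal Local Matching Sparsifiers, Within and Beyond Bounded Arboricity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solomon showed that a graph of arboricity $\alpha$ has a locally computable subgraph of maximum degree $O(\alpha/\varepsilon)$ that preserves the matching number up to a factor $1-\varepsilon$. We obtain degree $O(\gamma/\varepsilon)$ in $O(\log(1/\varepsilon))$ rounds, for a parameter $\gamma$ that is at most both the arboricity and the neighborhood independence $\beta$. This extends Solomon's bound to many dense graphs and improves the bound $O(\beta\varepsilon^{-2}\log(1/\varepsilon))$ of Milenković and Solomon. We also determine the optimal degree in Solomon's original setting, including the leading constant. Degree $(\frac14+o(1))\alpha/\varepsilon$ is achievable in one round and is necessary for every algorithm with $o(1/\varepsilon)$ rounds.

## 1. Introduction

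Let $\mu(G)$ be the matching number of a finite simple graph $G$. For nonnegative edge weights $w$, let $\mu_w(G)$ be the maximum weight of a matching. A possibly random subgraph $H$ is an *$\varepsilon$-sparsifier* if $\mathbb E\,\mu(H)\ge(1-\varepsilon)\mu(G)$, where $0<\varepsilon\le 1/2$. Degree bounds are required to hold with probability one.

We work in the synchronous message-passing model with unique identifiers. Vertices know $\varepsilon$ and a bound on the relevant graph parameter. Each vertex must output its incident edges in $H$.

### Previous results

**Bounded arboricity.** In Solomon's *mutual marking* algorithm [9], each vertex $v$ marks $\min(\Delta,\deg v)$ incident edges, and $H$ consists of the edges marked by both endpoints. This takes one round of one-bit messages. Solomon proved that $\Delta=50\alpha/\varepsilon+10\alpha$ suffices for arboricity $\alpha$.

The best bound we know of is due to Chen [1]. If each vertex marks its heaviest edges, then
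$$\mu_w(H)\ge(1-2\alpha/\Delta)\,\mu_w(G).$$
Thus degree $2\alpha/\varepsilon$ suffices, even with weights.

**Bounded neighborhood independence.** Let $\beta$ be the largest size of an independent set contained in the neighborhood of a vertex. Milenković and Solomon [7] sample $O(\beta\varepsilon^{-1}\log(1/\varepsilon))$ edges per vertex and then apply mutual marking. In two rounds this gives, with high probability, a sparsifier of maximum degree $O(\beta\varepsilon^{-2}\log(1/\varepsilon))$.

### New results

Write $e(I,C)$ for the number of edges between disjoint sets $I$ and $C$. For an integer $\gamma\ge1$, say that $G$ has *independent density at most $\gamma$* if
$$e(I,C)\le\gamma(|I|+|C|)\quad\text{for every independent set $I$ and every }C\subseteq V\setminus I.\tag{1}$$

Condition (1) holds with $\gamma=\alpha$, since $I\cup C$ spans at most $\alpha(|I|+|C|)$ edges. It holds with $\gamma=\beta$, since each vertex of $C$ has at most $\beta$ neighbors in $I$. The parameter is also subadditive under unions of graphs. For example, a clique $K_t$ with $t$ leaves attached to each vertex has $\alpha\ge t/2$ and $\beta\ge t$, but satisfies (1) with $\gamma=2$.

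**Theorem 1.** *In graphs of independent density at most $\gamma$, a randomized algorithm with $O(\log n)$-bit messages computes an $\varepsilon$-sparsifier $H$ with any one of the following guarantees:*

- *(a) maximum degree $O(\gamma/\varepsilon)$, in $O(\log(1/\varepsilon))$ rounds;*
- *(b) maximum degree $O(\gamma/\varepsilon^{1+1/r})$, in $2r+4$ rounds, for any integer $r\ge1$;*
- *(c) maximum degree $O(\gamma^2/\varepsilon)$, in four rounds.*

*In each case, $\mu(H)\ge(1-\varepsilon)\mu(G)$ also holds with probability at least $1-2e^{-\Omega(\varepsilon^2\mu(G))}$.*

Part (a) improves the degree in [7] by a factor of order $\varepsilon^{-1}\log(1/\varepsilon)$. For constant $\beta$, as in line graphs and unit disk graphs, part (c) gives this improvement in four rounds.

The next theorem keeps the single round and the one-bit messages of [9].

**Theorem 2.** *Let $G$ have arboricity at most $\alpha$, and obtain $H$ by mutual marking.*

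*(a) If $\Delta>6\alpha$ and the vertices choose their marked sets independently and uniformly, then*
$$\mathbb E\,\mu(H)\ge\Big(1-\frac{\alpha/4+\sqrt\alpha/2+1}{\Delta-6\alpha}\Big)\mu(G).$$

*(b) If $\Delta\ge3\alpha$ and each vertex marks its heaviest edges, with arbitrary tie-breaking, then*
$$\mu_w(H)\ge\Big(1-\frac{\alpha+1}{\Delta-2\alpha}\Big)\mu_w(G).$$
*For bipartite graphs, including all graphs with $\alpha=1$, the numerator $\alpha+1$ can be replaced by $\alpha$.*

Part (b) is stronger than Chen's bound whenever $\Delta>8\alpha$. For large $\alpha$ and small $\varepsilon$, it reduces the degree by a factor tending to $2$, and part (a) reduces it by a factor tending to $8$.

**Theorem 3.** *Let $\alpha\ge2$. Suppose an $r$-round randomized algorithm computes an $\varepsilon$-sparsifier of maximum degree at most $\Delta$ in every graph of arboricity at most $\alpha$. Then, even with unbounded messages and shared randomness,*
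$$\Delta\ge(\alpha-1)\Big(\frac1{4\varepsilon}-20r-50\Big).$$

By Theorems 2(a) and 3, the optimal degree for $r\ge1$ rounds is
$$\Big(\frac14+o(1)\Big)\frac{\alpha}{\varepsilon}\qquad\text{as }\alpha\to\infty\text{ and }\varepsilon r\to0.$$
Theorem 3 also shows that the degree in Theorem 1(a) is optimal up to a constant factor, for every $\gamma\ge2$ and small $\varepsilon$.

We do not claim optimality within the smaller class of graphs of bounded neighborhood independence. We leave open whether degree $O(\gamma/\varepsilon)$ is achievable in a constant number of rounds.

**Sources of the techniques.** Section 2 uses multiplicative price updates, familiar from packing linear programs [5, 4], and the standard deletion and sprinkling methods of probabilistic combinatorics. Section 3 builds on the mass-forwarding argument of Chen [1]. We add edge-dependent scaling, a sharper treatment of odd sets, and an analysis of random marks. Section 4 uses high-girth lifts for indistinguishability, as in [4].

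## 2. Proof of Theorem 1

Write $\mu=\mu(G)$, and set
$$k=\lceil16/\varepsilon\rceil,\qquad T=2\gamma k.$$
Call a vertex *tiny* if its degree is less than $2\gamma$. Let $Q$ be the set of all other vertices, and put $N=|Q|$.

We first show that
$$N\le4\mu.\tag{2}$$
Let $C$ be the vertex set of a maximum matching. The set $I=Q\setminus C$ is independent and has all its neighbors in $C$. By (1), $2\gamma|I|\le\gamma(|I|+|C|)$. Hence $|I|\le|C|=2\mu$, which proves (2).

For $v\in Q$, let $d(v)$ be its number of neighbors **in $Q$**. Define
$$L=\{v\in Q:d(v)\le T\},\qquad B=Q\setminus L.$$

### 2.1 The algorithm

The algorithm has an integer parameter $r\ge0$. If $r\ge1$, put $s=k^{1/r}$ and $D=sT$. If $r=0$, put $D=2\gamma T$.

**Pricing.** Initially each $u\in B$ has price $p_u=1$, and every vertex of $L$ is *active*. Run $r$ phases, each with two steps:

1. Every $u\in B$ with more than $D$ active neighbors multiplies its price by $s$.
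2. Every $v\in L$ whose neighbors in $B$ have total price greater than $T$ becomes permanently *inactive*.

After the last phase, let $Z$ be the set of vertices of $B$ that still have more than $D$ active neighbors.

**Deterministic edges.** The graph $H_0$ contains:

- all edges between tiny vertices, and all edges inside $L$;
- for each $u\in Q$, any $T$ of its edges to tiny vertices, or all of them if there are fewer;
- all edges between $B\setminus Z$ and the vertices that remain active.

**Random edges.** Sample each edge $uv$ inside $B$ independently with probability
$$\lambda_{uv}=\frac{T}{\max(d(u),d(v))}<1.$$
Let $H_1$ consist of $H_0$ and the sampled edges. A vertex *overflows* if it is incident to more than $2T$ sampled edges. Obtain $H$ from $H_1$ by deleting all sampled edges at overflowing vertices.

**Degree and rounds.** In $H$, tiny vertices have degree less than $2\gamma$, vertices of $L$ have degree at most $2T$, and vertices of $B$ have degree at most $D+3T$.

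Two rounds suffice to compute and exchange the values $d(v)$. Each phase takes two rounds. One further round announces the chosen edges, with each coin tossed by the endpoint of smaller identifier. A final round announces overflows. The total is $2r+4$ rounds.

This gives the degree and round bounds in (b). Taking $r=\lceil\log_2k\rceil$ gives those in (a), and taking $r=0$ gives those in (c). It remains to bound $\mu(H)$. We assume $N>0$, since otherwise $H=G$.

### 2.2 The deterministic edges

**Lemma 4.** *We have $|Z|\le N/k$. Every independent set of inactive vertices has size at most $N/k$.*

*Proof.* Suppose first that $r=0$, so that no vertex is inactive. Since $G[L]$ has maximum degree at most $T$, we can partition $L$ into $T+1$ independent sets. Applying (1) to each gives
$$2\gamma T|Z|\le e(L,Z)\le\gamma|L|+\gamma(T+1)|Z|.$$
Thus $|Z|\le N/(T-1)\le N/k$.

Now let $r\ge1$, and let $p_u$ denote the final prices. We claim that
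$$\sum_{u\in B}p_u\le N.\tag{3}$$
For each $u$ with $p_u>1$, let $A_u$ be its set of active neighbors at the start of the last phase in which it raised its price. Then $|A_u|>sT$.

Fix $v\in L$ and consider the last phase at whose start $v$ was active. At that time its neighbors in $B$ had total price at most $T$. In the first phase this holds because $d(v)\le T$. Any $u$ with $v\in A_u$ raises its price at most once from that time on. Therefore $\sum_{u:v\in A_u}p_u\le sT$. Summing over $v$ gives
$$sT\sum_{u:p_u>1}p_u\le\sum_{u:p_u>1}p_u|A_u|\le sT|L|.$$
The vertices of price $1$ contribute at most $|B|$, so (3) follows.

A vertex of $Z$ raised its price in every phase, so its final price is $k$. Hence $|Z|\le N/k$.

Finally, let $I$ be an independent set of inactive vertices, and put $B_t=\{u\in B:p_u>t\}$. All prices are at most $k$. By (1) and (3),
$$2\gamma k|I|\le\sum_{v\in I}\ \sum_{u\in B:\,uv\in E}p_u=\int_0^k e(I,B_t)\,dt\le\gamma k|I|+\gamma N.$$
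Thus $|I|\le N/k$. ∎

Let $X$ consist of $B$ and the inactive vertices, and let $K_X$ be the complete graph on $X$. For the analysis, define
$$\mu^+=\mu(H_0\cup K_X).$$

**Lemma 5.** *We have $\mu^+\ge\mu-2\mu/k-N/k$.*

*Proof.* Obtain $G'$ from $G$ by deleting those edges between $Q$ and tiny vertices that are not in $H_0$. Let $M$ be a maximum matching of $G$, and let $A\subseteq Q$ be the set of vertices whose $M$-edge was deleted.

Each vertex of $A$ has $T$ tiny neighbors in $G'$, and tiny vertices have degree less than $2\gamma$. So every $A'\subseteq A$ has at least $k|A'|$ tiny neighbors in $G'$. Apply Hall's theorem to $k$ copies of each vertex of $A$. This gives $k$ matchings in $G'$ that each match all of $A$ to tiny vertices, with pairwise disjoint sets of tiny endpoints.

One of these matchings has at most $2\mu/k$ tiny endpoints covered by $M$. Add it to $M$ and remove the edges of $M$ that it touches. This shows that $\mu(G')\ge\mu-2\mu/k$.

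Next delete from $G'$ the edges between $Z$ and $L$. The matching number drops by at most $|Z|\le N/k$. Every remaining edge belongs to $H_0$ or has both endpoints in $X$. ∎

### 2.3 The random edges

We show that the sampled edges are almost as useful as the whole clique $K_X$. For a graph $F$ with $H_0\subseteq F\subseteq H_0\cup G[B]$, define the gap
$$g(F)=\mu^+-\mu(F)\ge0.$$

**Lemma 6.** *Some maximum matching of $F$ leaves at least $2g(F)$ vertices of $X$ uncovered.*

*Proof.* Among the maximum matchings of $F\cup K_X=H_0\cup K_X$, choose one with the fewest edges outside $F$. Let $j$ be the number of these edges, let $Y\subseteq X$ be the set of their $2j$ endpoints, and let $M'$ be the rest of the matching.

We claim that $M'$ is maximum in $F$. This is clear if $j=0$. Otherwise, suppose that $M'$ has an augmenting path in $F$. Augmenting gives a matching of size $\mu^+-j+1$ that leaves at least $2j-2$ vertices of $Y$ uncovered. Pairing $2j-2$ of them in $K_X$ gives a matching of size $\mu^+$ with fewer than $j$ edges outside $F$, a contradiction.

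Thus $j=g(F)$, and $M'$ leaves $Y$ uncovered. ∎

For $S\subseteq B$, let $\lambda(S)$ be the sum of $\lambda_e$ over the edges of $G[S]$.

**Lemma 7.** *If $S\subseteq B$ and $|S|\ge N/k$, then $\lambda(S)\ge k|S|^2/(2N)$.*

*Proof.* Put $q=2\gamma N/|S|\le T$. Pick each $v\in S$ independently with probability $q/d(v)$. For every edge with both endpoints picked, discard an endpoint with the smaller value of $d$, breaking ties arbitrarily. The remaining set $I$ is independent, so (1) gives
$$\sum_{v\in I}d(v)=e(I,Q\setminus I)\le\gamma N.$$
On the other hand,
$$\mathbb E\sum_{v\in I}d(v)\ge q|S|-\sum_{uv\in E(G[S])}\frac{q^2\min(d(u),d(v))}{d(u)d(v)}=2\gamma N-\frac{q^2\lambda(S)}T.$$
Hence $\lambda(S)\ge T\gamma N/q^2=k|S|^2/(2N)$. ∎

**Lemma 8.** *We have $\mathbb E\,g(H_1)\le3N/(2k)$.*

*Proof.* Give each edge $e$ of $G[B]$ an independent exponential arrival time of rate $\lambda_e$. Let $F_t$ consist of $H_0$ and the edges that have arrived by time $t$. Since $1-e^{-\lambda_e}\le\lambda_e$, we can couple the graphs so that $F_1\subseteq H_1$. It therefore suffices to bound $\mathbb E\,g(F_1)$.

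Consider a state $F$ with $g=g(F)\ge N/k$. Take the matching from Lemma 6, and let $Y$ be its set of uncovered vertices in $X$. Since the matching is maximum, $Y$ is independent in $F$.

Since $G[L]\subseteq F$, the set $Y\cap L$ is independent in $G$. It consists of inactive vertices, so Lemma 4 gives $|Y\cap L|\le N/k$. Thus $S=Y\cap B$ satisfies
$$|S|\ge2g-N/k\ge\max\{N/k,\ 2(g-N/k)\}.$$
Every edge of $G[S]$ is absent from $F$, and its arrival decreases the gap by one. By Lemma 7, these edges have total rate at least $(2k/N)(g-N/k)^2$.

No arrival ever increases the gap. Put $\phi(t)=\mathbb E\,g(F_t)-N/k$ and $x_+=\max(x,0)$. The forward equation for the finite Markov chain $(F_t)$, followed by Jensen's inequality, gives
$$\phi'(t)\le-\frac{2k}N\,\mathbb E\big[(g(F_t)-N/k)_+^2\big]\le-\frac{2k}N\,\phi(t)_+^2.$$
If $\phi(1)>0$, then $\phi>0$ on $[0,1]$ and $(1/\phi)'\ge2k/N$ there. So in every case $\phi(1)\le N/(2k)$. ∎

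### 2.4 Completing the proof

The number of sampled edges at a vertex has mean and variance at most $T$. By Chebyshev's inequality, the vertex overflows with probability at most $1/T$. So the number $W$ of overflowing vertices satisfies $\mathbb EW\le N/(2k)$.

We have $\mu(H)\ge\mu(H_1)-W$. Lemmas 5 and 8, together with (2), give
$$\mathbb E\,\mu(H)\ge\mathbb E\,\mu(H_1)-\mathbb EW\ge\mu-\frac{2\mu+3N}{k}\ge\Big(1-\frac{14}k\Big)\mu.$$
Thus $H$ is an $\varepsilon$-sparsifier.

For the tail bound we use two standard inequalities.

- If a function of $m$ independent variables changes by at most $1$ when one variable changes, it falls below its mean by $t$ or more with probability at most $e^{-2t^2/m}$ [6].
- If $m$ indicators are functions of independent variables, and each variable affects at most two indicators, their sum exceeds its mean by $t$ or more with probability at most $e^{-t^2/m}$ [3].

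The first applies to $\mu(H_1)$ if we group the coins by the vertex that tosses them. Indeed, changing the edges at one vertex changes the matching number by at most one. The second applies to $W$. In both cases $m=|B|\le4\mu$.

Taking $t=\mu/k$ shows that $\mu(H)\ge(1-16/k)\mu\ge(1-\varepsilon)\mu$ with probability at least $1-2e^{-\mu/(4k^2)}$. This proves Theorem 1. ∎

## 3. Proof of Theorem 2

Partition the edges into $\alpha$ rooted forests, and let each vertex *own* the edges to its parents. Every edge has exactly one owner, and every vertex owns at most $\alpha$ edges. Ownership is used only in the analysis.

Assume $\Delta\ge3\alpha$ and put
$$\eta=\frac1{\Delta-2\alpha},$$
so that $\alpha\eta\le1$. Fix a maximum-weight matching $M$ before the marks are chosen. Consider any marking in which each vertex marks its heaviest edges. With unit weights, every marking has this property.

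For a vertex $x$, let $R_x$ be the number of edges $ux$ owned by $x$ such that $u$ marks $ux$, is covered by $M$, and does not mark its $M$-edge.

**Lemma 9.** *There are numbers $\ell(x)$ with $0\le\ell(x)\le\min\{\alpha\eta,\ \eta(R_x+\alpha^2\eta)\}$ such that*
$$\mu_w(H)\ge\sum_{xx'\in M}w(xx')\big(1-\eta-\max\{\ell(x),\ell(x')\}\big).$$
*If $G$ is bipartite, the term $-\eta$ can be omitted.*

*Proof.* Call a vertex *high* if its degree exceeds $\Delta$. For each high vertex $u$, choose a set $J_u$ of exactly $\Delta-\alpha$ edges that $u$ marks but does not own. These sets are pairwise disjoint. Let $\tau(u)$ be the smallest weight of an edge marked by $u$.

If $vu\in J_v\setminus H$, then $u$ did not mark $vu$. Hence $u$ is high and
$$\tau(u)\ge w(vu)\ge\tau(v).\tag{4}$$

**Forwarding mass.** Let $b:V\to[0,1]$ be supported on high vertices. Each high vertex $u$ starts with mass $b(u)$ and spreads its mass evenly over $J_u$. Edges in $H$ absorb their mass. Other edges pass it to their owner, which spreads it in turn.

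Formally, define $f$ on the high vertices by
$$f(u)=b(u)+\sum_{v:\,vu\in J_v\setminus H}\frac{f(v)}{\Delta-\alpha}.\tag{5}$$
The matrix in this system is nonnegative and has row sums at most $\alpha/(\Delta-\alpha)<1$. By the geometric series, there is a unique solution. It is nonnegative, monotone in $b$, and at most $(\Delta-\alpha)\eta$.

An edge $e\in J_u$ *carries* mass $f(u)/(\Delta-\alpha)\le\eta$, and all other edges carry zero. Let $z_e$ be the mass carried by $e\in H$. Let $\ell_b(x)\le\alpha\eta$ be the total mass carried by the edges that $x$ owns.

Splitting the edges at $x$ by owner and using (5) gives
$$\sum_{e\in H:\,x\in e}z_e\le b(x)+\ell_b(x).\tag{6}$$

Now multiply (5) by $\tau(u)$ and sum over high $u$. The left side is the sum, over all $v$ and $e\in J_v$, of $\tau(v)$ times the mass carried by $e$. By (4), each edge outside $H$ contributes at least as much to the right side as to the left. Therefore
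$$\sum_{e\in H}w(e)z_e\ge\sum_v\sum_{e\in J_v\cap H}\tau(v)z_e\ge\sum_u\tau(u)b(u).\tag{7}$$

**Choosing the initial mass.** For each edge of $M\setminus H$, choose one endpoint that did not mark it. Let $S$ be the set of chosen vertices, all of which are high.

Define $\ell=\ell_{\mathbf 1_S}$. For $b=\mathbf 1_S$, equation (5) gives $f(u)\le\mathbf 1_S(u)+\alpha\eta$. Summing over the edges owned by $x$ gives $\ell(x)\le\eta(R_x+\alpha^2\eta)$, as required.

For $e=xx'\in M$, put $\ell_e=\max\{\ell(x),\ell(x')\}\le1$. Now take $b(u)=1-\ell_e$ if $u\in S$ has $M$-edge $e$, and $b(u)=0$ otherwise. By monotonicity, $\ell_b\le\ell$. With $z$ defined from this $b$, let
$$y=z+\sum_{e\in M\cap H}(1-\ell_e)\mathbf 1_e.$$

By (6), the total $y$-value at an endpoint $x$ of $e\in M$ is at most $1-\ell_e+\ell(x)\le1$. At any other vertex it is at most $\alpha\eta\le1$.

If $u\in S$ has $M$-edge $e$, then $\tau(u)\ge w(e)$. So (7) gives
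$$\sum_{e\in H}w(e)y_e\ge\sum_{e\in M}w(e)(1-\ell_e).\tag{8}$$
For bipartite graphs, the fractional matching polytope is integral, and the proof is complete.

**Odd sets.** By Edmonds' theorem [2], a nonnegative edge vector is a convex combination of matchings if its total is at most $1$ at every vertex and at most $j$ inside every set of $2j+1$ vertices.

Let $|U|=2j+1$. Some vertex $v\in U$ is not covered by an edge of $M$ inside $U$. Every edge at $v$ inside $U$ has $y$-value at most $\eta$, so these edges have total value at most $2j\eta$. Each of the other $2j$ vertices has total value at most $1$. The total value inside $U$ is therefore at most
$$\tfrac12(2j+2j\eta)=j(1+\eta).$$

Thus $y/(1+\eta)$ is a convex combination of matchings of $H$. The lemma follows from (8) and the inequality $(1-\ell_e)/(1+\eta)\ge1-\ell_e-\eta$. ∎

Part (b) of Theorem 2 follows at once from $\ell(x)\le\alpha\eta$.

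For part (a), let $u$ be a vertex covered by $M$ with degree $d>\Delta$. The probability that $u$ omits its $M$-edge and marks another specified edge is
$$\frac{d-\Delta}{d}\cdot\frac{\Delta}{d-1}\le\frac{d}{4(d-1)}\le\frac{1+\eta}4.$$
If $d\le\Delta$, this probability is zero.

Each $R_x$ is a sum of at most $\alpha$ indicators. They are independent, because they depend on the marks of distinct vertices. Hence
$$\mathbb ER_x\le\frac{\alpha(1+\eta)}4,\qquad\operatorname{Var}R_x\le\frac\alpha4.$$
Any two mean-zero variables $P,P'$ satisfy
$$\mathbb E\max(P,P')=\tfrac12\mathbb E|P-P'|\le\tfrac12\big(\sqrt{\operatorname{Var}P}+\sqrt{\operatorname{Var}P'}\big).$$
It follows that $\mathbb E\max(R_x,R_{x'})\le\alpha(1+\eta)/4+\sqrt\alpha/2$.

Put $c=\alpha/4+\sqrt\alpha/2+1$. By Lemma 9, the expected relative loss is at most
$$\eta\big(c+(\alpha^2+\alpha/4)\eta\big)\le c\eta(1+4\alpha\eta)\le\frac{c\eta}{1-4\alpha\eta}=\frac c{\Delta-6\alpha}.$$
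This proves Theorem 2. ∎

**Remark.** Part (b) is nearly tight for arbitrary tie-breaking. Attach a leaf to every vertex of $K_{\alpha,\Delta}$, and let the vertices on the side of size $\alpha$ omit their leaf edges. The arboricity is at most $\alpha$, while $\mu(G)=\Delta+\alpha$ and $\mu(H)\le\Delta$.

## 4. Proof of Theorem 3

We construct a graph in which many vertices have one edge to an odd cycle and many edges to even cycles. The edge to the odd cycle is needed, but it cannot be recognized in $r$ rounds.

Set
$$a=\alpha-1,\qquad h=2r+5,\qquad x=\Delta/a+5h,\qquad D=2ax=2\Delta+10ah.$$

### 4.1 The graph

First build a bipartite multigraph. One side consists of *hubs*, divided into sets $A$ and $A_0$. The other consists of *gadgets*, divided into sets $\mathcal O$ and $\mathcal E$. We require the following.

- Every hub has degree $D$.
- Gadgets in $\mathcal O$ have degree $ah$, and gadgets in $\mathcal E$ have degree $a(h+1)$.
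- We have $|A|=|\mathcal O|=m$, and a perfect matching of *special edges* joins $A$ to $\mathcal O$.
- Every other edge joins $A$ to $\mathcal E$, or $A_0$ to $\mathcal O$.

These conditions force
$$|A_0|=\frac{m(ah-1)}D,\qquad|\mathcal E|=\frac{m(D-1)}{a(h+1)}.$$
When $Da(h+1)$ divides $m$, such a multigraph is obtained by pairing half-edges.

We may assume that it has girth at least $h$. To see this, given a multigraph $(V',E')$, form its lift on $V'\times\mathbb F_2^{E'}$: for every edge $e=uv$ and every $\xi$, join $(u,\xi)$ to $(v,\xi+\mathbf 1_e)$. The lift satisfies the same requirements with a larger $m$. A cycle in the lift projects to a closed non-backtracking walk that uses every edge an even number of times. The support of this walk contains a cycle, so the girth at least doubles. Repeat until the girth is at least $h$.

Now replace each gadget of $\mathcal O$ by a cycle of odd length $h$, and each gadget of $\mathcal E$ by a cycle of even length $h+1$. Distribute the edges of each gadget so that every cycle vertex receives exactly $a$ of them. Call the resulting graph $G$.

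Every cycle of $G$ is a gadget cycle or projects to a nonempty closed trail in the multigraph. So $G$ has girth at least $h$.

Consider a vertex set $U$ with $|U|\ge2$. If $U$ contains a hub, it has at most $|U|-1$ cycle vertices and spans at most $(a+1)(|U|-1)$ edges. Otherwise it spans at most $|U|\le2(|U|-1)$ edges. By Nash-Williams' theorem [8], $G$ has arboricity at most $a+1=\alpha$.

Finally, $|A_0|\le mh/(2x)\le m$. So the number $n$ of vertices satisfies
$$n=m+|A_0|+mh+\frac{m(D-1)}a\le2m(x+h).\tag{9}$$

### 4.2 Special edges are often omitted

Assign the identifiers $1,\dots,n$ and the port numbers uniformly at random. The algorithm's guarantee holds for every assignment, so it also holds on average.

The output of a hub depends only on the labeled ball of radius $r+1$ around it, including private random bits, and on the shared randomness. This ball is a tree, because the girth is at least $2r+5$.

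Every hub is adjacent to $D$ cycle vertices. Every cycle vertex is adjacent to two cycle vertices and $a$ hubs. Hence the automorphisms of the rooted ball act transitively on the $D$ edges at its root, and they preserve the distribution of the labels.

All edges at a given hub are therefore output with the same probability. This probability is at most $\Delta/D\le1/2$. If $q$ is the number of special edges missing from $H$, then $\mathbb Eq\ge m/2$.

### 4.3 The loss

In $G$, take all special edges, match the remaining vertices of each odd gadget cycle, and perfectly match each even gadget cycle. This shows that
$$\mu(G)\ge(n-|A_0|)/2.$$

In $H$, an odd gadget cycle whose special edge is missing contains an uncovered vertex in every matching, unless one of its vertices is matched into $A_0$. Hence
$$\mu(H)\le(n-q+|A_0|)/2.$$

Combining these bounds gives
$$\frac{\varepsilon n}2\ge\varepsilon\mu(G)\ge\mu(G)-\mathbb E\,\mu(H)\ge\frac m2\Big(\frac12-\frac hx\Big).$$
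By (9),
$$\varepsilon\ge\frac{x-2h}{4x(x+h)}\ge\frac1{4(x+5h)}.$$
The last inequality holds because $(x-2h)(x+5h)-x(x+h)=2h(x-5h)\ge0$.

Thus $\Delta/a+10h\ge1/(4\varepsilon)$. Substituting $a=\alpha-1$ and $h=2r+5$ proves Theorem 3. ∎
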